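\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
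\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\bpol}{\overline{\mathrm{pol}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}

\title[The polylogarithm motive of a group scheme]{The polylogarithm motive of a commutative group scheme as a relative cohomology motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huber and Kings attach a motivic polylogarithm extension to every smooth commutative group scheme $G$ with connected fibers. Dupont and Fres\'an realized the polylogarithm of $\GG_m$ as the motive of a pair of varieties, and left open the case of all other groups, including elliptic curves. We give such a construction for every $G$. The complement of the locus $\{t_1+\cdots+t_n=z\}$ in $G^n$, relative to the subgroups $\{t_i=0\}$ and $\{t_1+\cdots+t_n=0\}$, yields the large polylogarithm in the limit. At each finite level, the motive of Huber and Kings is that of a pair, up to a direct summand coming from the base. We remove this summand for elliptic curves, and show that it cannot be removed for a certain family of abelian fourfolds.
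\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The polylogarithm extension of a group scheme}

Let $\pi\colon G\to S$ be a smooth commutative group scheme with connected fibers of dimension $d\geq1$. Let $e$, or $0$, be its unit section, $j\colon U\hookrightarrow G$ the complement of $e$, and $z$ the tautological point of $G$. The \'etale sheaf $V=G\otimes\QQ$ defines a motive $\cH=V[-1]$ over $S$, whose realizations are the first homology groups of the fibers. The \emph{logarithmic system} is the projective system of motives over $G$
\[
\Log^{(n)}=\Sym^n\bigl[\QQ\xrightarrow{\ z\ }V\bigr],
\]
where $\QQ$ is in degree $0$. It splits along the unit section:
\[
e^*\Log^{(n)}=\QQ\oplus I_n,\qquad I_n=\cH\oplus\Sym^2\cH\oplus\cdots\oplus\Sym^n\cH .
\]

Generalizing work of Beilinson--Deligne, Beilinson--Levin \cite{BL} and Wildeshaus \cite{Wi}, Huber and Kings \cite[Section~5.2]{HK} constructed classes
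\begin{equation}\label{eq:pol}
\pol^{(n)}\colon\cH\To\pi_!j_*j^*\Log^{(n)}(d)[2d-1].
\end{equation}
We use only two of their properties: they are compatible with the transition morphisms, and their residue along $e$ is the inclusion of $\cH$ in $e^*\Log^{(n)}$ for $n\geq1$. Forgetting supports and using adjunction, one gets classes $\bpol{}^{(n)}$ over $U$, see \cite[Section~6.2]{HK}, and hence distinguished triangles
\begin{equation}\label{eq:Pol}
\Log^{(n)}(d)[2d-2]\To\Pol^{(n)}\To\cH\xrightarrow{\ \bpol{}^{(n)}\ }\Log^{(n)}(d)[2d-1].
\end{equation}
We call $\Pol^{(n)}$ the \emph{polylogarithm motive} of $G$. Replacing $\cH$ by the whole augmentation ideal $I=(I_n)$ in the condition on the residue leads to the \emph{large polylogarithm}, known in the realizations from \cite{BL,Wi,Ki09}. Its motivic version is defined in Proposition~\ref{prop:large}.

\subsection{Geometric constructions}

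For $G=\GG_m$, Dupont and Fres\'an \cite[Theorem~1.3]{DF} proved that the classical polylogarithm is the motive of $\AA^n\setminus\{zt_1\cdots t_n=1\}$ relative to the faces of the unit cube. They raised the problem of a similar construction for other groups, starting with elliptic curves \cite[Remark~1.4]{DF}. They also noted that the class \eqref{eq:pol} has no apparent counterpart in their geometry \cite[Appendix~C]{DF}.

Their pair relies on the embedding of $\GG_m$ in $\AA^1$. A substitute is suggested by the formula
\[
\int_0^\lambda\frac{x^{n-1}}{(n-1)!}\,\wp(x-z)\,\mathrm{d}x=\int_{\lambda\Delta_n}\wp(x_n-z)\,\mathrm{d}x_1\cdots\mathrm{d}x_n,
\]
where $\lambda$ is a period of the Weierstrass function $\wp$ and $\Delta_n=\{0\leq u_1\leq\cdots\leq u_n\leq1\}$. For any $G$, let $X_n=G^n_U$, with coordinates $x_1,\dots,x_n$. Imitating the poles of the integrand and the boundary of the simplex, we set
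\begin{equation}\label{eq:AB}
A_n=\{x_n=z\},\qquad B_n=\{x_1=e\}\cup\bigcup_{i=2}^n\{x_{i-1}=x_i\}\cup\{x_n=e\}.
\end{equation}
The coordinates used in the abstract are $t_i=x_i-x_{i-1}$, where $x_0=e$.

\begin{definition}
For $n\geq1$, let $\cL_n=\M(X_n\setminus A_n,B_n\setminus A_n\cap B_n)[n]\in\DM(U)$. The partial boundary morphisms along $\{x_{n-1}=x_n\}$ turn these motives into an inductive system $\cL$.
\end{definition}

These motives are cohomological, whereas \eqref{eq:Pol} is homological, so duals appear in our main theorem. It combines Theorems~\ref{thm:limit}, \ref{thm:finite}, \ref{thm:elliptic} and~\ref{thm:fourfold}.

\begin{theorem}\label{thm:main}
Let $G/S$ be as above.
\begin{enumerate}
\item Taking residues along $A_n$ gives a distinguished triangle of ind-motives over $U$
\[
I^\vee\To\cL\To\Log^\vee(-d)[2-2d]\xrightarrow{+1},
\]
whose class is dual to the large polylogarithm. Its pushout along $I^\vee\to\cH^\vee$ is dual to \eqref{eq:Pol}.
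\item For every $n\geq0$, there is a pair of varieties over $U$ whose relative cohomology motive is, up to a shift, the direct sum of $(\Pol^{(n)})^\vee$ and a motive pulled back from $S$. It is a mapping torus built from $(X_{n+1},A_{n+1},B_{n+1})$.
\item If $G$ is an elliptic curve, then for every $n\geq0$ there is an explicit pair over $U$ whose relative cohomology motive is, up to a shift, exactly $(\Pol^{(n)})^\vee$.
\item There is an abelian scheme of relative dimension $4$ over $\PP^1_\QQ\setminus\{0,1,\infty\}$ for which no $(\Pol^{(n)})^\vee$ is a shift of the relative cohomology motive of a pair over $U$.
\end{enumerate}
\end{theorem}

Thus, for general $G$, one cannot avoid both the limit in (1) and the extra summand in~(2). The class \eqref{eq:pol} also acquires a geometric meaning. It is induced by the inclusion of the summand of the homology motive of $(G^{n+1},B_{n+1})$ on which multiplication by $2$ has eigenvalue $2$ (Proposition~\ref{prop:large}).

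The main step is to compare the motive of $(A_{n+1},A_{n+1}\cap B_{n+1})$ with $\Log^{(n)}$. For $\GG_m$ the two agree up to duality and shift, by Levine \cite[Proposition~9.3.3]{Le}, Ayoub \cite[Theorem~3.6.44]{Ay07} and Dupont--Fres\'an \cite[Theorem~2.13]{DF}. In general they differ. We show that the difference is a direct summand which comes from $S$ and is killed by the transition morphism (Theorem~\ref{thm:T}). The proof rests on the decomposition of the motive of $G$ due to Ancona, Huber and Pepin Lehalleur \cite{AHP}.

\begin{remark}
For $\GG_m$, our pairs differ from those of \cite{DF}; the extension considered there is compared with \eqref{eq:Pol} in \cite[Appendix~C]{DF}. We do not determine all the groups for which the conclusion of (3) holds, and (4) does not address Tate twists of $\Pol^{(n)}$.
\end{remark}

\subsection{Path spaces and earlier constructions}

The pair $(A_{n+1},A_{n+1}\cap B_{n+1})$ is Beilinson's model for the paths from $e$ to $z$. Its relation with the cosimplicial path space, which we recall in Lemma~\ref{lem:pairs}, is classical \cite{Wo}, \cite[Section~3]{DG}. The idea that the elliptic polylogarithm sheaf is computed by the topology of a punctured elliptic curve goes back to \cite{BL}. Classes in the motivic cohomology of schemes built from powers of $G$, selected by the sign character, were constructed by Beilinson--Levin \cite{BL} for elliptic curves, by Huber--Wildeshaus \cite{HW} for $\GG_m$, and by Kings \cite{Ki99} for abelian schemes. Our proof of (3) borrows from \cite{HW,DF} the description of $\Log^{(n)}$ as the alternating part of a power of a pair.

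\subsection{Overview}
Section~\ref{sec:log} treats the logarithmic system. Parts (1) and (2) of the theorem are proved in Section~\ref{sec:pol}, and parts (3) and (4) in Section~\ref{sec:exact}. The appendix contains two operations on pairs.

\subsection{Notation and conventions}

Schemes are Noetherian, separated and of finite dimension. A \emph{variety} over $T$ is a $T$-scheme of finite type. We write $\DM(T)$ for the stable $\infty$-category of \'etale motives with rational coefficients, with its six operations \cite{Ay07,CD}. The internal dual is denoted by $(-)^\vee$, and $\fib$ is the cone shifted by $-1$. Pullbacks from $S$ and restrictions to $U$ are mostly omitted from the notation.

A \emph{sheaf} on $T$ is an \'etale sheaf of $\QQ$-vector spaces on smooth $T$-schemes, and $\QQ[Y]$ is the sheaf freely generated by $Y$. Formulas involving points define morphisms of presheaves, which are then sheafified. Complexes of sheaves define motives, compatibly with tensor products. An \emph{equivalence} is a morphism of complexes that becomes invertible in $\DM(T)$. We write $F^{\leq n}$ for the quotient of a complex $F$ by its terms of degree greater than $n$.

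A \emph{pair} $(Y,Z)$ consists of a variety $p\colon Y\to T$ and a closed subscheme $Z$. As in \cite[Appendix~A]{DF}, its \emph{relative cohomology motive} is $\M(Y,Z)=p_*u_!\QQ$, where $u$ is the inclusion of $Y\setminus Z$. For a subscheme $W$ of $Y$, we abbreviate $(W,W\cap Z)$ to $(W,Z)$.

Suppose that $Y$ and $Z$ are finite unions of closed subschemes $Y_a$ and $Z_b$, that each $Z_b$ lies in some $Y_a$, and that these subschemes and all their intersections are smooth over $T$. We then define the \emph{homology motive}
\[
h(Y,Z)=\sum\nolimits_a\QQ[Y_a]\Big/\sum\nolimits_b\QQ[Z_b].
\]
Both sums are resolved by their \v Cech complexes, so Mayer--Vietoris for closed covers gives $\M(Y,Z)\simeq h(Y,Z)^\vee$. If $Z=Z'\cup Z''$, the \emph{partial boundary morphism} along $Z''$ is the connecting morphism of
\begin{equation}\label{eq:boundary}
0\To h(Z'',Z')\To h(Y,Z')\To h(Y,Z)\To0,
\end{equation}
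or its dual.

\section{The logarithmic system and the space of paths}\label{sec:log}

The first two subsections do not use the group law. In them, $\pi\colon X\to S$ is any smooth variety of relative dimension $d$ with a section $e$. We keep the notation $U$, $j$, $z$ and \eqref{eq:AB}.

\subsection{Families of complexes}

By a \emph{family of complexes} on $X$ we mean a bounded complex $\cF$ whose terms are of the form $\pi^*F^k$, for sheaves $F^k$ on $S$. Its differential consists of maps $\partial_w\colon F^k\to F^{k+1}$ depending on a point $w$ of $X$. For an open subscheme $W$ of $X$ or of $X_U$, we define a complex over $S$ or $U$, respectively, by
\[
C(W;\cF)=F^\bullet\otimes\QQ[W],\qquad \partial(a\otimes[w])=\partial_w(a)\otimes[w].
\]
Let $\pi_\#\simeq\pi_!(d)[2d]$ be the left adjoint of $\pi^*$. The identities $e^*\pi^*=\id$ and $\pi_\#\pi^*=-\otimes\QQ[X]$ hold both for sheaves and for motives. Hence the motives $e^*\cF$ and $\pi_\#\cF$ are represented by $(F^\bullet,\partial_e)$ and $C(X;\cF)$. The same applies to $W$.

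If $W$ contains $e$, the map $\iota(a)=a\otimes[e]$ embeds $e^*\cF$ in $C(W;\cF)$, and we call the quotient $C(W,e;\cF)$. We set
\[
R(\cF)=\fib\bigl(e^*\cF\xrightarrow{\ \iota\ }\pi_\#\cF\bigr).
\]
Explicitly, $R(\cF)^k=F^k\oplus(F^{k-1}\otimes\QQ[X])$, with differential $(a,b)\mapsto(\partial_ea,\iota a-\partial b)$. The two projections give a morphism $\rho\colon R(\cF)\to e^*\cF$ and a quasi-isomorphism $R(\cF)\to C(X,e;\cF)[-1]$.

\subsection{The projective system $\cT$}

With the convention $x_0=e$, set
\[
N^k=\QQ[X^k]\Big/\sum_{i=1}^k\QQ[\{x_{i-1}=x_i\}],\qquad \partial_z(x_1,\dots,x_k)=(x_1,\dots,x_k,z).
\]
Then $\partial_z^2=0$, and the truncations $\cT_n=(N^{\leq n},\partial_z)$ form a projective system of families of complexes. As $\partial_e$ vanishes on $N^0=\QQ$, we have
\[
e^*\cT_n=\QQ\oplus\cI_n,\qquad \cI_n=[N^1\to\cdots\to N^n].
\]

\begin{lemma}\label{lem:pairs}
Let $n\geq1$, and let $W$ be an open neighborhood of $e$ in $X$ or $X_U$. Projection to the cokernel of the last differential gives quasi-isomorphisms
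\begin{gather*}
j^*\cT_{n-1}\To h(A_n,B_n)[1-n],\qquad \cI_n\To h(X^n,B_n)[-n],\\
C(W,e;\cT_{n-1})\To h(X^{n-1}\times W,B_n)[1-n].
\end{gather*}
Up to sign, the transition morphisms become partial boundary morphisms, along $\{x_{n-1}=x_n\}$ in the first and third cases and along $\{x_n=e\}$ in the second.
\end{lemma}

\begin{proof}
Evaluate the presheaves on a nonempty scheme. Then $N^k$ has as a basis the sequences of points $(x_0=e,x_1,\dots,x_k)$ in which consecutive terms are distinct. For a point $w$, the map $\partial_w$ kills the sequences ending in $w$. It sends the others bijectively to the sequences with $k\geq1$ that end in $w$. So $(N^\bullet,\partial_w)$ is exact if $w\neq e$, and its cohomology is $N^0$ if $w=e$.

This shows that the first two complexes are exact except in top degree. So is the third, which is the direct sum of the $(N^{\leq n-1},\partial_w)$ over the points $w\neq e$ of $W$. The cokernels in top degree are the stated sheaves by definition. Finally, if $Q^k$ is the cokernel in degree $k$ of an exact complex $F$, the transition morphism is, up to sign, the connecting morphism of $0\to Q^{k-1}\to F^k\to Q^k\to0$. In each case this sequence is \eqref{eq:boundary}.
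\end{proof}

\begin{proposition}\label{prop:theta}
There are quasi-isomorphisms $\theta\colon\cI_{n+1}\to R(\cT_n)$, compatible with the transition morphisms, such that $\rho\theta$ is the composite $\cI_{n+1}\to\cI_n\subset e^*\cT_n$. Under Lemma~\ref{lem:pairs}, $\theta$ is the identity of $h(X^{n+1},B_{n+1})[-n-1]$.
\end{proposition}

\begin{proof}
For $x=(x_1,\dots,x_k)$ with $k\geq1$, set
\[
\beta(x)=(x_1,\dots,x_{k-1})\otimes([x_k]-[x_{k-1}]).
\]
This is well defined on $N^k$. We have $\partial\beta(x)=x\otimes[x_k]$, and therefore
\[
\beta(\partial_ex)=x\otimes([e]-[x_k])=\iota x-\partial\beta(x).
\]
So $\theta(x)=(x,\beta(x))$ is a morphism of complexes, the first component being omitted in degree $n+1$. The formula for $\rho\theta$ and the compatibility are clear. In degree $n+1$, the elements $x$ and $\beta(x)$ have the same image in $h(X^{n+1},B_{n+1})$. This gives the last assertion, and shows that $\theta$ is a quasi-isomorphism.
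\end{proof}

\subsection{Symmetric powers of the Kummer complex}

Now take $X=G$. Let $\epsilon$ be the generator of $\QQ$ in $[\QQ\to V]$. The term of degree $k$ of $\Log^{(n)}$ is $\epsilon^{n-k}\Wedge^kV$, and the transition morphism, normalized to send $\epsilon^n$ to $\epsilon^{n-1}$, is $\frac1n\frac{\partial}{\partial\epsilon}$. Identifying $\omega\in\Wedge^kV$ with $\frac{n!}{(n-k)!}\epsilon^{n-k}\omega$, we get
\[
\Log^{(n)}=\bigl(\Wedge^{\leq n}V,\ \omega\mapsto z\wedge\omega\bigr),
\]
and the transition morphisms become the projections. In particular, $\Log^{(n)}$ is a family of complexes, with graded pieces $\Wedge^kV[-k]=\Sym^k\cH$. The formula
\[
\varphi(x_1,\dots,x_k)=x_k\wedge\cdots\wedge x_1
\]
defines a morphism of projective systems $\varphi\colon\cT_n\to\Log^{(n)}$.

We write $\Sym_r$ for the quotient of the symmetric algebra by its part of degree greater than $r$. We use the following form of \cite[Theorem~3.3]{AHP}.

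\begin{theorem}[Ancona--Huber--Pepin Lehalleur]\label{thm:AHP}
The motive $\Sym^aV$ vanishes for $a>2d$, and for $a>1$ if $G=\GG_m$. For $r\geq2d$, the morphism $\exp\colon\QQ[G]\to\Sym_r(V)$ sending $[x]$ to $\sum_ax^a/a!$ is an equivalence.
\end{theorem}

\subsection{The structure of $\cT$}

\begin{theorem}\label{thm:T}
There is a projective system $(\cN_n)$ in $\DM(S)$ with zero transition morphisms, and an isomorphism of projective systems in $\DM(G)$
\[
\cT_n\simeq\Log^{(n)}\oplus\pi^*\cN_n
\]
whose first component is $\varphi$. Along $e$ it induces $\cI_n\simeq I_n\oplus\cN_n$. The endomorphism $[2]-2$ of $\cI_n$, where $[2]$ is induced by multiplication by $2$ on $G$, is the sum of the zero map of $\cH$ and an automorphism of the remaining summands.
\end{theorem}

\begin{proof}
\emph{Step 1: linearization.} Fix $r$. Let $\widetilde N^k$ be the quotient of $\Sym_r(V^k)$ by the images of $\Sym_r$ of the $k$ subspaces $\{x_{i-1}=x_i\}$. We call its grading by polynomial degree the \emph{weight}. Let $\partial_0\colon\widetilde N^k\to\widetilde N^{k+1}$ be induced by the linear map $x\mapsto(x,0)$, and set
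\[
\partial_z=\exp(0,\dots,0,z)\cdot\partial_0 .
\]
Then $\partial_z\exp(x)=\exp(x,z)$. Exponentials span truncated symmetric algebras. It follows that $(\widetilde N,\partial_z)$ is a family of complexes and that $\exp\colon N\to\widetilde N$ is a morphism of complexes. Note that $\partial_0$ preserves the weight and that $\partial_z-\partial_0$ strictly increases it.

In the coordinates $t_i=x_i-x_{i-1}$, we have $N^k=h(G,0)^{\otimes k}$, and $\widetilde N^k$ is the part of weight at most $r$ of $(\Sym^{\geq1}V)^{\otimes k}$. By Theorem~\ref{thm:AHP}, $\exp\colon\cT_n\to\widetilde N^{\leq n}$ is an equivalence in each degree if $r\geq2dn$.

Project $\Sym(V)^{\otimes k}$ to its multilinear part $V^{\otimes k}$, and then take the exterior product in reverse order. This sends $\exp(x)$ to $\varphi(x)$. Hence it induces a surjective morphism of complexes $\widetilde\varphi\colon\widetilde N\to(\Wedge^{\leq r}V,z\wedge-)$ with $\widetilde\varphi\circ\exp=\varphi$. Let $K$ be its kernel. Its terms do not depend on $z$.

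\smallskip
\emph{Step 2: the fiber at $z=0$.} Regard $V$ for a moment as a variable vector space. The cobar construction of the coalgebra $\Sym V$ is the cosimplicial space $\Sym(V^\bullet)$, with cofaces induced by the diagonals and by the insertion of $0$ at either end. Its quotient by the images of all cofaces but the last is its normalized complex. In weights at most $r$, this is $(\widetilde N,\partial_0)$ up to signs.

By Koszul duality between symmetric and exterior algebras \cite[Chapter~3]{LV}, the cohomology in weight $m$ is $\Wedge^mV$, placed in degree $m$. There are no terms of weight $m$ in higher degree. So the surjection $\widetilde\varphi$ is a quasi-isomorphism for $z=0$, and $(K,\partial_0)$ is exact.

In weight $m$, all these functors of $V$ and maps between them come from $\QQ[\mathfrak S_m]$-modules, which are semisimple. We may therefore choose, weight by weight and naturally in $V$, a termwise projection $p\colon\widetilde N\to K$ and a homotopy $\eta$ on $K$ with $\partial_0\eta+\eta\partial_0=\id$. By naturality, both are defined for the sheaf $V$.

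\smallskip
\emph{Step 3: arbitrary $z$.} The endomorphism
\[
g=\partial_z\eta+\eta\partial_0=\id+(\partial_z-\partial_0)\eta
\]
of $K$ is unipotent and satisfies $g\partial_0=\partial_zg$. So it is an isomorphism $(K,\partial_0)\simeq(K,\partial_z)$, and $\eta'=g\eta g^{-1}$ contracts $(K,\partial_z)$. The morphism of complexes $p'=\partial_z\eta'p+\eta'p\,\partial_z$ from $\widetilde N$ to $K$ is the identity on $K$. Thus $(\widetilde\varphi,g^{-1}p')$ is an isomorphism of complexes
\[
(\widetilde N,\partial_z)\simeq\bigl(\Wedge^{\leq r}V,z\wedge-\bigr)\oplus(K,\partial_0).
\]
It is compatible with lowering $r$, and it preserves weights when $z=0$.

Take $r=2dn$, truncate in degrees at most $n$, and set $\cN_n=(K^{\leq n},\partial_0)$. This gives the decomposition. The transition morphism $\cN_{n+1}\to\cN_n$ is null-homotopic via $\eta$. Finally, $\cI_n$ is equivalent to the part of positive weight of $(\widetilde N^{\leq n},\partial_0)$. There $[2]$ acts by $2^m$ in weight $m$, and the part of weight $1$ is $V[-1]=\cH$.
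\end{proof}

\begin{remark}
The part of $\cN_n$ of weight at most $n$ is contractible. For $G=\GG_m$, the terms of larger weight vanish in $\DM(S)$, since each involves some $\Sym^aV$ with $a\geq2$. So $\cN_n=0$, and we recover the isomorphism of Levine, Ayoub and Dupont--Fres\'an.
\end{remark}

\section{The polylogarithm motive of a group scheme}\label{sec:pol}

\subsection{Residues and Gysin morphisms}

The next lemma again holds for any pointed smooth $X$.

\begin{lemma}\label{lem:six}
For a family of complexes $\cF$ on $X$, there is a natural isomorphism
\[
R(\cF)\simeq\pi_!j_*j^*\cF(d)[2d-1]
\]
under which $\rho$ is the residue along $e$. The Gysin morphism $\gamma$ along $z$ fits into a natural distinguished triangle in $\DM(U)$
\begin{equation}\label{eq:gysin}
C(X_U\setminus z,e;\cF)[-1]\To R(\cF)\xrightarrow{\ \gamma\ }j^*\cF(d)[2d-1]\xrightarrow{+1},
\end{equation}
and $\gamma$ is adjoint to the morphism induced by $\pi_!\to\pi_*$.
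\end{lemma}

The opposite sign convention for the residue would change all the polylogarithm classes by one global sign, and would not affect $\Pol^{(n)}$.

\begin{proof}
Set $\cG=j_*j^*\cF$, and consider the localization triangle $\pi_\#e_*e^!\cF\to\pi_\#\cF\to\pi_\#\cG$. The purity transformation $e^*\to e^!(d)[2d]\simeq\pi_\#e_*e^!$ is invertible on pullbacks from $S$, hence on $\cF$. The residue is by definition the resulting morphism $\pi_\#\cG[-1]\to e^*\cF$.

For the first assertion, we must check that the composite $e^*\to\pi_\#e_*e^!\to\pi_\#$ is $\iota$. The latter is $e^*$ applied to the unit $\id\to\pi^*\pi_\#$. By adjunction, giving a transformation $e^*\to\pi_\#$ amounts to giving the composite $\id=e^*\pi^*\to\pi_\#\pi^*\to\id$. For both transformations this composite is the identity, as $\pi e=\id$. The identification so obtained commutes with the smooth base change $U\to S$ and with restriction to open neighborhoods of $e$.

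Let $q\colon X_U\to U$ be the projection, $u$ the inclusion of the complement of the section $z$, and $\cG_U$ the pullback of $\cG$ to $X_U$. By the above, the triangle
\[
q_\#u_!u^*\cG_U\To q_\#\cG_U\To q_\#z_*z^*\cG_U\simeq j^*\cF(d)[2d]
\]
is a shift of \eqref{eq:gysin}. The transformation $q_!\to q_*$ is invertible on $z_*z^*\cG_U$. So, up to twist and shift, $\gamma$ is the composite $q_!\cG_U\to q_*\cG_U\to z^*\cG_U$. By base change, this is the restriction to $U$ of $\pi^*\pi_!\cG\to\pi^*\pi_*\cG\to\cG$, where the last arrow is the counit.
\end{proof}

We return to $X=G$, and view $\pol^{(n)}$ as a morphism $\cH\to R(\Log^{(n)})$. The lemma says that $\bpol{}^{(n)}=\gamma\circ\pol^{(n)}$.

\begin{proposition}\label{prop:large}
The transition morphism $R(\Log^{(n+1)})\to R(\Log^{(n)})$ factors through the residue $\rho$. The morphisms
\begin{equation}\label{eq:large}
I_{n+1}\subset\cI_{n+1}\xrightarrow{\ \theta\ }R(\cT_n)\xrightarrow{R(\varphi)}R(\Log^{(n)})
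\end{equation}
form the unique compatible system whose residues are the natural maps $I_{n+1}\to e^*\Log^{(n)}$. Their restrictions to $\cH$ are the classes $\pol^{(n)}$.
\end{proposition}

We call this system, and also its composite with $\gamma$, the \emph{large polylogarithm}.

\begin{proof}
By Proposition~\ref{prop:theta}, the transition morphism $R(\cT_{n+1})\to R(\cT_n)$ is $\rho$ followed by the projection $e^*\cT_{n+1}\to\cI_{n+1}$ and by $\theta$. The first assertion follows, since $\Log$ is a direct summand of $\cT$ by Theorem~\ref{thm:T}.

Consequently, the term of index $n$ of a compatible system with source $\cH$ is determined by the residue of the term of index $n+1$. The same is true with source $I_{n+1}$, because $I_{n+2}\to I_{n+1}$ is split surjective. By Proposition~\ref{prop:theta} and Theorem~\ref{thm:T}, the system \eqref{eq:large} is compatible and has the stated residues. Its restriction to $\cH$ thus has the same residues as $(\pol^{(n)})$, and is equal to it.
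\end{proof}

\begin{remark}
The proof shows that $\rho$ identifies the pro-object $R(\Log)$ with $I$. Equivalently, $\pi_!\Log\simeq\QQ(-d)[-2d]$ as a pro-motive. This computation is not available for general $G$ and $S$ in \cite{HK}, where an eigenspace condition is used instead to characterize the motivic classes.
\end{remark}

\subsection{The structure of $\cL$}

Set $\cP_n=h(X_n\setminus A_n,B_n)[-n]$, so that $\cL_n=\cP_n^\vee$. Apply \eqref{eq:gysin} to $\cF=\cT_{n-1}$. By Lemma~\ref{lem:pairs} and Proposition~\ref{prop:theta}, we obtain a projective system of distinguished triangles
\begin{equation}\label{eq:Pn}
\cP_n\xrightarrow{\ \alpha\ }\cI_n\xrightarrow{\ \gamma\theta\ }\cT_{n-1}(d)[2d-1]\xrightarrow{+1},
\end{equation}
where $\alpha$ is induced by the inclusion of $X_n\setminus A_n$ in $X_n$. The dual of \eqref{eq:Pn} is the residue triangle
\begin{equation}\label{eq:residue}
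\M(X_n,B_n)[n]\To\cL_n\To\M(A_n,B_n)(-d)[n+1-2d]\xrightarrow{+1}.
\end{equation}
The signs in Lemma~\ref{lem:pairs} do not affect the isomorphism class of this system, since they can be absorbed inductively into the identifications.

\begin{theorem}\label{thm:limit}
The triangle of ind-motives defined by \eqref{eq:residue} is isomorphic to
\[
I^\vee\To\cL\To\Log^\vee(-d)[2-2d]\xrightarrow{+1},
\]
with class dual to the large polylogarithm. The image of this class under $I^\vee\to\cH^\vee$ is dual to the system $(\bpol{}^{(n)})$.
\end{theorem}

\begin{proof}
The pro-object $(\cN_n)$ is zero. By Theorem~\ref{thm:T}, the morphisms $I\to\cI$ and $\varphi\colon\cT\to\Log$ are therefore isomorphisms of pro-objects. By naturality of $\gamma$, we have $\varphi\circ\gamma\theta=\gamma\circ R(\varphi)\circ\theta$. Proposition~\ref{prop:large} identifies this morphism with the large polylogarithm on $I_n$, and with $\bpol{}^{(n-1)}$ on $\cH$. Now dualize.
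\end{proof}

\subsection{The motives at finite level}

Let $O$ be the nodal curve obtained from $\AA^1$ by identifying $0$ and $1$, and let $o$ be its node. Let $\Gamma$ be the union of two affine lines, with the point $1$ of the first glued to the point $0$ of the second. Let $\partial\Gamma$ consist of the point $0$ of the first line and the point $1$ of the second. We define two morphisms $a_1,a_2\colon(\Gamma,\partial\Gamma)\to(O,o)$. The morphism $a_2$ is the quotient map on both lines, while $a_1$ is the quotient map on the first line and is constant on the second.

With the usual product of pairs, we get two morphisms
\[
[2]\times a_1,\ \ \id\times a_2\colon\ (X_n\setminus A_n,B_n)\times(\Gamma,\partial\Gamma)\To(X_n,B_n)\times(O,o).
\]
Let $(X_n^+,B_n^+)$ be their mapping torus, as constructed in Lemma~\ref{lem:torus}.

\begin{theorem}\label{thm:finite}
For every $n\geq1$, the motive $\M(X_n^+,B_n^+)[n+2]$ is the dual of
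\[
\Pol^{(n-1)}\oplus\cH[-1]\oplus\cN_{n-1}(d)[2d-2].
\]
\end{theorem}

\begin{proof}
By excision and homotopy invariance, multiplying a pair by $(O,o)$ or by $(\Gamma,\partial\Gamma)$ shifts its cohomology motive by $-1$. Under these identifications, $a_i$ acts as multiplication by $i$. Lemma~\ref{lem:torus} then shows that $\M(X_n^+,B_n^+)[n+2]$ is the dual of the fiber of
\[
([2]-2)\circ\alpha\colon\cP_n\To\cI_n .
\]
Write $\cI_n=\cH\oplus\cI'$ as in Theorem~\ref{thm:T}. Since $[2]-2$ is zero on $\cH$ and invertible on $\cI'$, this fiber is $\cH[-1]\oplus\fib(\cP_n\to\cI')$. By \eqref{eq:Pn} and the octahedral axiom, the second summand is the fiber of
\[
\gamma\theta|_\cH\colon\cH\To\bigl(\Log^{(n-1)}\oplus\cN_{n-1}\bigr)(d)[2d-1].
\]
The first component of this morphism is $\bpol{}^{(n-1)}$. The second factors through the transition morphism $\cN_n\to\cN_{n-1}$, so it is zero.
\end{proof}

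\subsection{Hodge realization}

Suppose that $S$ is smooth over $\CC$ and that $G$ is an extension of an abelian scheme by a torus. Tubach's Hodge realization \cite{Tu} commutes with the six operations and lifts the Betti realization. It sends $\Log^{(1)}$ to an extension of $\QQ$ by the variation $\mathrm H_1(G/S)$ which is split along $e$ and whose underlying local system is the first logarithm sheaf \cite[Section~4.6]{HK}. These properties characterize the first logarithm variation \cite[Section~3.1]{HK}.

The realization also preserves residues, as well as the factorization in Proposition~\ref{prop:large}. Hence it sends \eqref{eq:large} to the unique compatible system with the prescribed residues. The Hodge realization of $\cL$ is therefore dual to the large polylogarithm extension of Hodge theory.

\section{The summand coming from the base}\label{sec:exact}

\subsection{The polylogarithm and the Poincar\'e lemma}

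For $r\geq n+2d$, consider the truncated polynomial de Rham complex
\[
\Omega_n=\bigoplus_{k\leq n,\ k+a\leq r}\Wedge^kV\otimes\Sym^aV,\qquad \omega\otimes v^a\longmapsto a\,(v\wedge\omega)\otimes v^{a-1}.
\]
The term indexed by $(k,a)$ has degree $k$ and weight $k+a$, and the differential preserves the weight. The formula $\omega\otimes[w]\mapsto\omega\otimes\exp(w)$ defines a morphism of complexes $C(G;\Log^{(n)})\to\Omega_n$. It is an equivalence in each degree by Theorem~\ref{thm:AHP}, and it maps $e^*\Log^{(n)}$ onto the terms with $a=0$. Thus
\begin{equation}\label{eq:dR}
R(\Log^{(n)})[1]\simeq\Omega_n/\Wedge^{\leq n}V .
\end{equation}

\begin{lemma}\label{lem:dR}
The morphism $\pol^{(n)}[1]$ is the inclusion of the summand $V$ of weight $1$ in \eqref{eq:dR}.
\end{lemma}

\begin{proof}
These inclusions are compatible as $n$ varies. For $n\geq1$, they lift to the morphisms $v\mapsto(v,1\otimes v)$ from $V[-1]$ to $\fib(\Wedge^{\leq n}V\to\Omega_n)$. So their residue is the inclusion of $\cH$, and Proposition~\ref{prop:large} applies.
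\end{proof}

\subsection{Elliptic curves}

Let $G=E$ be an elliptic curve over $S$, and set $E^\circ=E_U\setminus z$. The functions with a pole of order at most $3$ along $z$ give a closed embedding of $E^\circ$ in a vector bundle $\mathbb V$ over $U$. For $n\geq2$, we use coordinates $(w;t_1,s_1,\dots,t_n,s_n)$ on $\mathbb V\times(E^\circ\times\AA^1)^n$, with products taken over $U$. We define closed subschemes $Y_n=Y'\cup Y''$ and $D_n=D'\cup D''$ by
\begin{gather*}
Y'=\{w\in E^\circ\},\qquad Y''=\{s_1=\cdots=s_n=0\},\\
D'=Y_n\cap\bigcup_{i=1}^n\bigl(\{(t_i,s_i)=(0,0)\}\cup\{(t_i,s_i)=(w,1)\}\bigr),\\
D''=\bigcup_{i=1}^n\{w=0,\ t_l=0\text{ for all }l\neq i\}.
\end{gather*}
Here $w=0$ refers to the origin of $E$. The group $\mathfrak S_n$ acts on the pair $(Y_n,D_n)$ by permuting the couples $(t_i,s_i)$. We also let it act on $(\AA^1,\{0,1\})$, with odd permutations acting by $u\mapsto1-u$.

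\begin{theorem}\label{thm:elliptic}
For every $n\geq2$, there are isomorphisms in $\DM(U)$
\[
\M\Bigl(\bigl((Y_n,D_n)\times(\AA^1,\{0,1\})\bigr)/\mathfrak S_n\Bigr)[n+2]\simeq\M(Y_n,D_n)^{\sgn}[n+1]\simeq(\Pol^{(n-2)})^\vee .
\]
\end{theorem}

We first recall the motive of $E^\circ$.

\begin{lemma}\label{lem:curve}
The Gysin morphism $\QQ[E_U]\to\QQ[E_U]/\QQ[E^\circ]\simeq\QQ(1)[2]$ is invertible on the summand $\Sym^2V$. The morphism $h(E^\circ,0)\to V$ sending $[t]$ to $t$ is an equivalence.
\end{lemma}

\begin{proof}
The Gysin morphism and the decomposition $\QQ[E]\simeq\QQ\oplus V\oplus\Sym^2V$ commute with base change, and invertibility can be checked at geometric points \cite[Appendix~A]{AHP}. Over an algebraically closed field, $\Sym^2V$ is the summand on which $[2]$ acts by $4$. This is the summand $\QQ(1)[2]$ defined by the fundamental class, and the Gysin morphism acts on it by $\deg(z)=1$. This proves the first assertion. It follows that $\QQ[E^\circ]\to\QQ\oplus V$ is an equivalence, which is the second.
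\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
The first isomorphism is Lemma~\ref{lem:sign}. For the second, let $W$ be $E^\circ$ or $E_U$, let $\QQ[W]^0$ be the kernel of the degree map $\QQ[W]\to\QQ$, and set
\[
\cC(W)=C(W;\Log^{(n)})\Big/\Bigl((\QQ\oplus V)\otimes[0]\ \oplus\ \Wedge^nV\otimes\QQ[W]^0\Bigr).
\]
The denominator is a subcomplex, with terms in degrees $0$, $1$ and $n$. We prove that
\[
h(Y_n,D_n)^{\sgn}[-n]\simeq\cC(E^\circ)\simeq\Pol^{(n-2)}[1].
\]

\emph{Step 1: the motive of the pair.} All intersections of the subschemes defining $Y_n$ and $D_n$ are empty or products of copies of $\mathbb V$, $E^\circ$ and $\AA^1$, so their homology motives are defined. By Mayer--Vietoris and \eqref{eq:boundary}, $h(Y_n,D_n)$ is the cone of
\begin{equation}\label{eq:cone}
h(D'',D')\oplus\fib\bigl(h(Y'\cap Y'',D')\to h(Y'',D')\bigr)\To h(Y',D').
\end{equation}
Let $\cK$ be the family of complexes $[\QQ\to h(E^\circ,0)]$ on $E^\circ$, with $\partial_w(1)=[w]$. By Lemma~\ref{lem:curve}, $\cK\to\Log^{(1)}$ is an equivalence in each degree. The sections $(0,0)$ and $(w,1)$ of $E^\circ\times\AA^1$ are disjoint, so the homology motive of $E^\circ\times\AA^1$ relative to them is resolved by $[\QQ\to h(E^\circ\times\AA^1,(0,0))]$. Forgetting $s$ identifies it with $\cK[1]$. Taking tensor powers gives
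\[
h(Y',D')\simeq C(E^\circ;\cK^{\otimes n})[n].
\]
By the Koszul sign rule, the alternating part of this motive is $C(E^\circ;\Log^{(n)})[n]$.

Under the same identification, $h(Y'\cap Y'',D')=h(E^\circ,0)^{\otimes n}\otimes\QQ[E^\circ]$ is the term of top degree. As $\mathbb V$ is a vector bundle, its morphism to $h(Y'',D')$ is induced by the degree map. So the fiber in \eqref{eq:cone} contributes $\Wedge^nV\otimes\QQ[E^\circ]^0$ to the alternating part.

At $w=0$, we have $\cK_0=\QQ\oplus h(E^\circ,0)[-1]$, and the summand $\QQ$ comes from the line $\{t=0\}$. The $i$th component of $D''$ therefore gives the subcomplex $\QQ^{\otimes(i-1)}\otimes\cK_0\otimes\QQ^{\otimes(n-i)}$ of $\cK_0^{\otimes n}$. Any two components meet in $\{w=t_1=\cdots=t_n=0\}$, which gives $\QQ^{\otimes n}$. So $h(D'',D')$ corresponds to the terms of degree $0$ and $1$ of $\cK_0^{\otimes n}$, and it contributes $(\QQ\oplus V)\otimes[0]$. This proves the first isomorphism.

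\smallskip
\emph{Step 2: the complex $\cC(E_U)$.} The exponential is an equivalence in each degree from $\cC(E_U)$ to the quotient of $\Omega_n$ by the terms indexed by $(0,0)$, $(1,0)$ and $(n,a)$ for $a\geq1$. We examine this quotient weight by weight.
\begin{itemize}
\item In weight $0$ it is zero, and in weight $1$ it is $V$, placed in degree $0$.
\item In weights $2$ to $n$ it is the full de Rham complex, which is exact.
\item In weights greater than $n$, all terms have $k\leq n-1$ and $a\geq2$. By Theorem~\ref{thm:AHP}, only the term $(n-1,2)$ survives in $\DM(U)$.
\end{itemize}
Hence
\begin{equation}\label{eq:CE}
\cC(E_U)\simeq V\oplus\bigl(\Sym^{n-1}\cH\otimes\Sym^2V\bigr).
\end{equation}

\emph{Step 3: the Gysin morphism.} The morphism $\cC(E^\circ)\to\cC(E_U)$ is injective, and it is bijective in degree $n$. By \eqref{eq:gysin}, its cokernel is
\[
C(E_U;\Log^{(n-1)})/C(E^\circ;\Log^{(n-1)})\simeq\Log^{(n-1)}(1)[2].
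\]
The projection $c$ to this cokernel factors through $C(E_U,0;\Log^{(n-1)})\simeq R(\Log^{(n-1)})[1]$, on which it is $\gamma[1]$. By Lemma~\ref{lem:dR}, the restriction of $c$ to the summand $V$ of \eqref{eq:CE} is $\bpol{}^{(n-1)}[1]$.

The second summand of \eqref{eq:CE} is also the part of weight $n+1$ of the subcomplex of $\cC(E_U)$ in degrees at least $n-1$. The map $c$ sends this subcomplex to the top term of the cokernel, which is $\Sym^{n-1}\cH\otimes\QQ[E_U]/\QQ[E^\circ]$. By Lemma~\ref{lem:curve}, the second summand maps isomorphically to this term. Cancelling the two, we find
\[
\cC(E^\circ)\simeq\fib(c)\simeq\fib\bigl(\bpol{}^{(n-2)}[1]\colon V\to\Log^{(n-2)}(1)[2]\bigr)\simeq\Pol^{(n-2)}[1].\qedhere
\]
\end{proof}

\subsection{A family of abelian fourfolds}

Our obstruction uses a classical example of Serre \cite[Section~13.1]{Se} of a rational representation that is not a virtual permutation representation. Let $\Pi=Q_8\times\ZZ/3$ act on the lattice $\Lambda$ of Hurwitz quaternions, with the quaternion group $Q_8$ multiplying on the left and a unit of order $3$ multiplying on the right. Then $\Lambda\otimes\overline\QQ_\ell=\sigma\oplus\sigma^\vee$, where $\sigma$ is irreducible of dimension $2$ and is not isomorphic to $\sigma^\vee$.

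The center of $\Pi$ acts on $\sigma$ by a faithful character, and it contains every element of prime order. So a nontrivial subgroup has no invariants in $\sigma$. By Frobenius reciprocity, $\sigma$ has even multiplicity in every permutation representation. Both factors of $\Pi$ are Galois groups over $\QQ$, of coprime orders, so we may fix a surjection $\mathrm{Gal}(\overline\QQ/\QQ)\to\Pi$. The same parity statement then holds for the finite permutation representations of the Galois group.

For a complex of $\ell$-adic Galois representations, let $\mu$ be the alternating sum of the Jordan--H\"older multiplicities of $\sigma$ in its cohomology groups. It is additive in distinguished triangles.

\begin{lemma}\label{lem:parity}
Let $T$ be a variety over $\QQ$, let $t\in T(\QQ)$, and let $(Y,Z)$ be a pair over $T$. Then $\mu$ is even on the stalk at $t$ of the $\ell$-adic realization of $\M(Y,Z)$.
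\end{lemma}

\begin{proof}
The realization commutes with the six operations \cite{Ay14}. By additivity, we may assume that $Z$ is empty. By resolution of singularities, the triangles of abstract blow-ups and induction on the dimension, we may assume that $Y$ is smooth over $\QQ$.

Compactify $Y$ over $T$ by a smooth $\QQ$-variety with a strict normal crossing boundary. Purity and proper base change express the class of the stalk as an integral combination of classes $\mathrm R\Gamma(F_{\overline\QQ},\QQ_\ell)(-r)$, with $r\geq0$ and $F$ proper over $\QQ$. By Chow's lemma and resolution again, we may take each $F$ smooth and projective. By the Weil conjectures, $\mathrm H^i(F_{\overline\QQ},\QQ_\ell)(-r)$ has Frobenius weight $i+2r$ at almost all primes. So it can contain $\sigma$ only if $i=r=0$, and then it is a permutation representation.
\end{proof}

Let $\overline S=\AA^1_\QQ\setminus\{0\}$, with coordinate $\lambda$, and let $S=\overline S\setminus\{1\}$. The smooth locus $\overline E$ of the Legendre cubic $y^2=x(x-1)(x-\lambda)$ is a quasi-projective group scheme over $\overline S$. Its fiber at $\lambda=1$ is $\GG_m$, because the two tangents at the node are rational. Let $\overline G=\Lambda\otimes\overline E$ be the Galois twist of $\overline E{}^4$ defined by $\Lambda$, and let $G$ be its restriction to $S$. This is an abelian scheme of relative dimension $4$.

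\begin{theorem}\label{thm:fourfold}
For this $G$ and any $n\geq0$, the motive $(\Pol^{(n)})^\vee$ is not isomorphic to $\M(Y,Z)[m]$ for any pair $(Y,Z)$ over $U$ and any integer $m$.
\end{theorem}

\begin{proof}
Let $u$ be the inclusion of $U$ in $T=\overline G\setminus e$. The fiber of $\overline G$ at $1$ is a torus, hence unirational, so it has a rational point $t\neq e$. A pair over $U$ is also a pair over $T$, and its motive over $T$ is $u_*\M(Y,Z)$. By Lemma~\ref{lem:parity}, it suffices to show that $\mu$ is odd on the stalk at $t$ of the realization of $u_*(\Pol^{(n)})^\vee$.

The realization of $\cH^\vee$ is the lisse sheaf $\mathcal V=\Lambda^\vee\otimes\mathrm H^1(\overline E|_S/S)$; see \cite[Section~5]{AHP}. By \eqref{eq:Pol}, the realization of $(\Pol^{(n)})^\vee$ is an iterated extension of the pullbacks to $U$ of $\mathcal V$ and of $\Sym^k\mathcal V(-4)[-6]$ for $0\leq k\leq n$.

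Let $\mathcal W$ be a lisse sheaf on $S$, and let $J$ be the geometric inertia group at $\lambda=1$. By smooth base change along $T\to\overline S$, the stalk at $t$ of $\mathrm Ru_*\mathcal W$ has cohomology $\mathcal W^J$ in degree $0$ and $\mathcal W_J(-1)$ in degree $1$. As the reduction is split multiplicative, the restriction of $\mathcal V$ to the decomposition group at $1$ is an extension
\[
0\To\Lambda^\vee\otimes\QQ_\ell\To\mathcal V\To\Lambda^\vee\otimes\QQ_\ell(-1)\To0 .
\]
So all the constituents of the stalks under consideration have positive Frobenius weight, except those of $\Lambda^\vee\otimes\QQ_\ell\subset\mathcal V^J$. This representation contains $\sigma$ exactly once. Hence $\mu=1$.
\end{proof}

\appendix

\section{Two operations on pairs}

Both operations are standard in topology. For the first, we use the fact that two varieties can be glued along a common closed subscheme, and that the result is affine if both are.

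\begin{lemma}\label{lem:torus}
Let $f,g\colon(W,W')\to(Y,Y')$ be morphisms of pairs over $T$. There is a pair over $T$, which we call a \emph{mapping torus} of $f$ and $g$, whose motive is the fiber of $f^*-g^*\colon\M(Y,Y')\to\M(W,W')$.
\end{lemma}

\begin{proof}
We first make $W$ affine, by a variant of Jouanolou's device. Call a morphism $p\colon\widetilde W\to W$ \emph{acyclic} if $\QQ\to p_*\QQ$ is invertible after every base change of finite type. We construct an acyclic morphism with affine source by induction on the number of affine open subsets needed to cover $W$.

Write $W=W_1\cup W_2$, where $W_1$ is affine and there is an acyclic morphism $\widetilde W_2\to W_2$ with affine source. The scheme $D=\widetilde W_2\times_WW_1$ is affine because $W$ is separated. For large $m$, it admits closed embeddings in $W_1\times\AA^m$ and in $\widetilde W_2\times\AA^m$ lifting the two projections. Glue these two schemes along $D$. The result is affine and maps to $W$. Comparing its Mayer--Vietoris triangle with that of the open cover $W_1\cup W_2$, after any base change, shows that this morphism is acyclic. Replacing $W$ by $\widetilde W$, and $W'$ by its preimage, does not change $\M(W,W')$.

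Now that $W$ is affine, there is a morphism $\kappa\colon W\to\AA^m$, for some $m$, such that $(f,\kappa)$ and $(g,\kappa)$ are closed embeddings in $Y\times\AA^m$. Glue $W\times\AA^1$ to $Y\times\AA^m\times\AA^1$ along $W\times\{0,1\}$, embedded by $(f,\kappa,0)$ and $(g,\kappa,1)$. Take as closed subscheme the union of $W'\times\AA^1$ and $Y'\times\AA^{m+1}$, which meet along $W'\times\{0,1\}$. By Mayer--Vietoris and homotopy invariance, the motives of the glued scheme and of this subscheme are the fibers of $f^*-g^*$ on $\M(Y)$ and on $\M(Y')$, compatibly. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $\mathfrak S_n$ act on a pair $(Y,Z)$ which is affine over $T$, and let odd permutations act on $\AA^1$ by $u\mapsto1-u$. The quotient of $(Y,Z)\times(\AA^1,\{0,1\})$ by $\mathfrak S_n$ has motive $\M(Y,Z)^{\sgn}[-1]$.
\end{lemma}

\begin{proof}
The motive of the product is $\M(Y,Z)\otimes\sgn[-1]$, so it suffices to see that the motive of a quotient is the invariant part. Let $p$ be the quotient map, or its restriction from the closed subscheme to its image. It is finite, and the group acts transitively on its geometric fibers. By proper base change, $\QQ\to(p_*\QQ)^{\mathfrak S_n}$ is invertible at every geometric point, and hence invertible.
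\end{proof}

\end{document}
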